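# A short proof of the many-server diffusion limit for $G/Ph/n+GI$ queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, He and Tezcan proved a diffusion limit for critically loaded many-server queues with general arrivals, phase-type service times and general patience times. We give a short proof that uses only textbook results. An inequality at the last abandonment time bounds the scaled state without any information about patience times. A second-moment estimate then linearizes the abandonment process, by comparing each customer's abandonment indicator with the time that customer has actually waited. We also recover the other three main theorems of their paper.

## 1. Introduction

### Previous results

Halfin and Whitt [6] proved the many-server diffusion limit for critically loaded $GI/M/n$ queues. Puhalskii and Reiman [12] extended it to phase-type service. Garnett, Mandelbaum and Reiman [5] treated the critically loaded $M/M/n+M$ queue, and Whitt [16] the overloaded one. Dai, He and Tezcan [3] obtained the joint limit of the customer count and the server allocation for critically loaded $G/Ph/n+GI$ queues and for overloaded $G/Ph/n+M$ queues.

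Write $Q$ for the queue length, $A$ for the cumulative number of abandonments, and $\alpha$ for the right derivative at zero of the patience distribution. The difficulty in the critically loaded case lies in two estimates, both uniform on bounded time intervals:
$$
Q=O_{\mathbb P}(\sqrt n),\qquad A(t)-\alpha\int_0^tQ(s)\,ds=o_{\mathbb P}(\sqrt n). \tag{1}
$$

The proof in [3] passes to a perturbed system, constructs a special continuous map, and proves a fluid limit and a diffusion limit for exponential patience. It then derives (1) from two theorems in a separate paper of Dai and He [2]. One compares the queue with a queue without abandonment. The other deduces the second estimate from the first.

Later work treats other or more general models:

- Mandelbaum and Momčilović [10] obtain the limit of the customer count for general service times, using an auxiliary system.
- Reed and Tezcan [13] and Katsuda [9] let the patience distribution vary with $n$, for exponential and phase-type service respectively.
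- Huang, Zhang and Zhang [7] give a unified approach. It obtains the first estimate by comparison with a system without abandonment, and the second through a generalization of Little's law.

### What is new

The theorems below are those of [3]. The contribution is the proof, which works in the original queue and invokes no limit theorem or comparison theorem for queues. It makes three simplifications.

1. **A pathwise bound (Step 2).** Customers abandon only when all servers are busy. Applied at the last abandonment time, this fact and Gronwall's inequality give the first estimate in (1). This replaces the comparison theorem, the preliminary diffusion limit and the separate fluid analysis.

2. **An exact sum over customers (Step 4).** The integral of $Q$ is exactly the total time waited. Hence $A-\alpha\int Q$ has one term per customer, and two moments of that term give the second estimate in (1). No asymptotic Little's law or patience density is needed.

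3. **One ordinary integral equation (Steps 1 and 5).** We add the queue length, weighted by the initial phase distribution, to the server-allocation vector. The sum satisfies a standard Lipschitz integral equation, so neither a special map nor state-space collapse is needed.

Several ingredients have precedents. The limiting integral equation is that of [12] and [3, Theorem 2]. Step 2 adapts the usual last-time argument for the one-dimensional reflection map, and it reads the fluid limit off a diffusion-scale bound as in [11]. Martingales indexed by customers and built from offered waiting times appear in [14, 2]. Our summand in Step 4 is the compensated abandonment indicator of [13, e-companion], with the hazard rate replaced by the constant $\alpha$. The counting arguments of Step 3 and Section 5 are in the spirit of [15] and [3, Appendix B].

## 2. Model, theorem and tools

Vectors are columns, a prime denotes transpose, and $|\cdot|$ is the $\ell^1$ norm. The vector of ones is $\mathbf 1$, the unit vectors are $e_1,\dots,e_K$, and $e_0=0$. We write $\|w\|_T=\sup_{t\le T}|w(t)|$. For processes, $O_{\mathbb P}$, $o_{\mathbb P}$ and convergence in probability refer to $\|\cdot\|_T$ for every $T$. The symbol $\Rightarrow$ denotes weak convergence, in the Skorohod $J_1$ topology for processes.

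### The model

System $n$ has $n$ servers and an unlimited first-in-first-out (FIFO) queue. Customers are ordered by arrival, with those initially in service first. At every time the first $n$ customers present are in service and any others wait. A waiting customer abandons when its patience runs out.

A service starts in phase $k\in\{1,\dots,K\}$ with probability $p_k$. It stays in phase $k$ for an exponential time of rate $\nu_k$. It then moves to phase $l$ with probability $P_{kl}$, or ends with probability $P_{k0}=1-\sum_{l=1}^KP_{kl}$. The $K\times K$ matrix $P$ has zero diagonal, and $I-P$ is invertible. Let $1/\mu$ be the mean service time, and put
$$
R=(I-P')\operatorname{diag}(\nu),\qquad \gamma=\mu R^{-1}p .
$$
Since $(R^{-1}p)_k$ is the mean time a service spends in phase $k$, we have $\mathbf 1'\gamma=1$.

As usual, the following three groups of primitives are independent:

- the arrival counting process $E$, which may have batches, together with the initial state, including the positive residual patience times of the customers initially waiting;
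- the patience times $\tau_1,\tau_2,\dots$ of customers arriving after time $0$, which are i.i.d. with distribution function $F$;
- the i.i.d. services of customers entering service after time $0$, listed in order of entry.

Given all these, the customers initially in service continue independently from their current phases.

We suppress $n$ on unscaled quantities. Let $X$ be the number of customers present minus $n$, so that $Q=X^+$. Let $Z_k$ be the number in service in phase $k$, so that $\mathbf 1'Z=n-X^-$. Let $A(t)$ and $B(t)$ count abandonments and entries into service during $(0,t]$. Let $A_0$ be the number of initially waiting customers who eventually abandon.

The *virtual waiting time* $W(t)$ is the least $u\ge0$ such that fewer than $n$ of the customers present at time $t$ remain at time $t+u$.

For a constant $\lambda>0$, set
$$
x_n=\frac{X}{\sqrt n},\qquad z_n=\frac{Z-n\gamma}{\sqrt n},\qquad \eta_n(t)=\frac{E(t)-n\lambda t}{\sqrt n}.
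$$
We assume that
$$
(x_n(0),z_n(0),\eta_n)\Rightarrow(x(0),z(0),\eta),\qquad\text{where $\eta$ has continuous paths.} \tag{2}
$$
The setting of [3] is the case $\eta(t)=\tilde E(t)-\beta\mu t$, where $\tilde E$ is a Brownian motion independent of $(x(0),z(0))$.

Let $\sigma$ and $m$ be independent driftless Brownian motions in $\mathbb R^K$, started at $0$ and independent of $(x(0),z(0),\eta)$. Their respective covariance matrices are
$$
\operatorname{diag}(p)-pp',\qquad
\Sigma=\sum_{k=1}^K\sum_{l=0}^K\gamma_k\nu_kP_{kl}\,(e_l-e_k)(e_l-e_k)' .
$$

### The main theorem

**Theorem 1** ([3, Theorem 1]). *Assume (2), $\lambda=\mu$, $A_0=o_{\mathbb P}(\sqrt n)$, and*
$$
F(0)=0,\qquad \lim_{c\downarrow0}F(c)/c=\alpha\in[0,\infty).
$$
*Put $\xi(t)=z(0)+p\,x(0)^++p\,\eta(t)+\sigma(\mu t)+m(t)$, and let $y$ be the unique solution of*
$$
y(t)=\xi(t)+\int_0^t\big[-Ry(s)+(R-\alpha I)p\,(\mathbf 1'y(s))^+\big]\,ds. \tag{3}
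$$
*Then $(x_n,z_n)\Rightarrow(x,z)$, where $x=\mathbf 1'y$ and $z=y-px^+$.*

**Agreement with the form of the limit in [3].** Equation (3) says that $y=\xi-R\int z-\alpha p\int x^+$. Multiplying it by $\mathbf 1'$ and by $I-p\mathbf 1'$ gives
$$
\begin{aligned}
x(t)&=U(t)-\alpha\int_0^tx^+\,ds-\mathbf 1'R\int_0^tz\,ds,\\
z(t)&=V(t)-p\,x(t)^--(I-p\mathbf 1')R\int_0^tz\,ds,
\end{aligned}\tag{4}
$$
where
$$
U=x(0)+\eta+\mathbf 1'm,\qquad V=(I-p\mathbf 1')(z(0)+m)+\sigma(\mu\,\cdot).
$$
Conversely, (4) forces $\mathbf 1'z=-x^-$, and adding $p$ times its first line to its second shows that $z+px^+$ solves (3).

System (4) is the definition of the limit in [3]. There the Brownian motion $m$ is called $\tilde M$ and has covariance
$$
\sum_k\gamma_k\nu_k\big[\operatorname{diag}(p^k)-p^k(p^k)'+(p^k-e_k)(p^k-e_k)'\big],\qquad p^k=P'e_k .
$$
This equals $\Sigma$, because the bracket is the second-moment matrix of $e_l-e_k$ when $l$ has law $(P_{kl})_{0\le l\le K}$.

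### Tools

We use Gronwall's inequality, Donsker's theorem, the continuous-mapping and random-time-change theorems [1], and the following two standard facts.

**(T1) Integral equations.** Let $h:\mathbb R^K\to\mathbb R^K$ have Lipschitz constant $C$. For each càdlàg $w$, Picard iteration gives a unique solution $y=\Gamma w$ of $y=w+\int_0^\cdot h(y)\,ds$, measurable in $w$. Gronwall's inequality gives
$$
\|\Gamma w-\Gamma\tilde w\|_T\le e^{CT}\|w-\tilde w\|_T .
$$
Convergence in $J_1$ to a continuous path is locally uniform. Hence $w_n\Rightarrow w$ with $w$ continuous implies $\Gamma w_n\Rightarrow\Gamma w$.

**(T2) Counting processes.** For each $n$, let $N_1,\dots,N_d$ be counting processes with unit jumps, no common jumps, and continuous compensators $\Lambda_1,\dots,\Lambda_d$ in a filtration $(\mathcal F_t)$. Put $M_n=(N-\Lambda)/\sqrt n$.

- **(a)** If $\Lambda=O_{\mathbb P}(n)$, then $M_n=O_{\mathbb P}(1)$.
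- **(b)** Suppose $\Lambda_j(t)/n\to c_jt$ in probability for all $j,t$, with constants $c_j$. Then $M_n\Rightarrow M$, a vector of independent driftless Brownian motions with variances $c_j$. If also $\zeta_n\Rightarrow\zeta$ in a Polish space and $\zeta_n$ is $\mathcal F_0$-measurable, then $(\zeta_n,M_n)\Rightarrow(\zeta,M)$ with $\zeta$ and $M$ independent.

Indeed, $M_n$ is a local martingale with jumps of size $n^{-1/2}$ and predictable covariation $\operatorname{diag}(\Lambda)/n$. So (a) follows from Lenglart's inequality [8, Lemma I.3.30], and the first claim of (b) from the martingale central limit theorem [4, Theorem 7.1.4].

For the last claim, take a bounded continuous $g\ge1$ and reweight $\mathbb P$ by $g(\zeta_n)/\mathbb Eg(\zeta_n)$. This density is $\mathcal F_0$-measurable and bounded uniformly in $n$, so the compensators and their limits are unchanged. The first claim then gives $\mathbb E[g(\zeta_n)h(M_n)]\to\mathbb Eg(\zeta)\,\mathbb Eh(M)$ for all bounded continuous $h$, as required.

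## 3. Proof of Theorem 1

### Step 1. The balance equation

Let $\phi_j\in\{e_1,\dots,e_K\}$ indicate the first phase of the $j$th service started after time $0$. Let $N_{kl}(t)$ count the moves from phase $k$ to phase $l$ by time $t$, where $l=0$ means a service completion. Then
$$
Z=Z(0)+\sum_{j\le B}\phi_j+\sum_{k,l}(e_l-e_k)N_{kl},\qquad Q=Q(0)+E-B-A. \tag{5}
$$

Let $\mathcal F_0$ be generated by the initial state, the whole arrival process, all patience times and all the $\phi_j$. Let $\mathcal F_t$ also record each customer's phase changes and service completion up to time $t$. The state of the queue is adapted to this filtration.

Phase durations are independent exponentials, so the $N_{kl}$ have no common jumps and have compensators $\nu_kP_{kl}\int_0^tZ_k\,ds$. These are continuous. Consequently, almost surely no service ends at an arrival time or a patience deadline, since those times are $\mathcal F_0$-measurable.

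Define
$$
\sigma_n(t)=\frac1{\sqrt n}\sum_{j\le nt}(\phi_j-p),\qquad
m_n(t)=\frac1{\sqrt n}\sum_{k,l}(e_l-e_k)\Big(N_{kl}(t)-\nu_kP_{kl}\int_0^tZ_k\,ds\Big).
$$
Add $p$ times the second equation of (5) to the first. Since $\sum_l\nu_kP_{kl}(e_l-e_k)=-Re_k$, we get
$$
Z+pQ=Z(0)+pQ(0)+pE+\sqrt n\,\big[\sigma_n(B/n)+m_n\big]-R\int_0^\cdot Z\,ds-pA. \tag{6}
$$
Put $y_n=z_n+px_n^+$ and $a_n=A/\sqrt n$. Then
$$
x_n=\mathbf 1'y_n,\qquad z_n=y_n-p(\mathbf 1'y_n)^+,\qquad |x_n|\le|y_n|,\qquad |z_n|\le2|y_n|. \tag{7}
$$
Because $R\gamma=\mu p$ and $\lambda=\mu$, equation (6) becomes
$$
y_n=\xi_n-R\int_0^\cdot z_n\,ds-p\,a_n,\qquad
\xi_n:=y_n(0)+p\,\eta_n+\sigma_n(B/n)+m_n. \tag{8}
$$

### Step 2. The state is bounded and the noise converges

We have $Z_k\le n$ and $B\le Q(0)+E=O_{\mathbb P}(n)$. So (2), Donsker's theorem and (T2a) give $\xi_n=O_{\mathbb P}(1)$.

Write $w_n=\xi_n-R\int_0^\cdot z_n\,ds$, so that $y_n=w_n-pa_n$ and $x_n=\mathbf 1'w_n-a_n$. Let $s$ be the last abandonment time in $[0,t]$. All servers are busy at time $s$, so $x_n(s)\ge0$. Therefore
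$$
a_n(t)=a_n(s)\le\mathbf 1'w_n(s)\le\|w_n\|_t. \tag{9}
$$
The bound $a_n(t)\le\|w_n\|_t$ is trivial if nobody has abandoned by time $t$.

By (7), $|Rz_n|\le C|y_n|$ for a constant $C$ depending only on $R$. Thus, for $t\le T$,
$$
|y_n(t)|\le2\|w_n\|_t\le2\|\xi_n\|_T+2C\int_0^t|y_n(s)|\,ds .
$$
Gronwall's inequality gives $\|y_n\|_T\le2e^{2CT}\|\xi_n\|_T$. By (7) and (9), the processes $x_n$, $z_n$ and $a_n$ are all $O_{\mathbb P}(1)$. By (5), so is
$$
b_n(t):=\frac{B(t)-n\mu t}{\sqrt n}=x_n(0)^+-x_n(t)^++\eta_n(t)-a_n(t). \tag{10}
$$

In particular, $Z/n\to\gamma$ and $B(t)/n\to\mu t$ in probability. Apply (T2b) to the $N_{kl}$, with $\zeta_n=(x_n(0),z_n(0),\eta_n,\sigma_n)$, and then apply the random-time-change theorem. This gives
$$
\xi_n\Rightarrow\xi. \tag{11}
$$

### Step 3. Waiting times are of order $n^{-1/2}$

If $0\le u<W(t)$, then by FIFO only customers already waiting at time $t$ can enter service during $(t,t+u]$. Thus $B(t+u)-B(t)\le Q(t)$, that is,
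$$
\mu\sqrt n\,u+b_n(t+u)-b_n(t)\le x_n(t)^+. \tag{12}
$$
It follows that
$$
\mu\sqrt n\,(\|W\|_T\wedge1)\le\|x_n\|_T+2\|b_n\|_{T+1}.
$$
By Step 2, $W=O_{\mathbb P}(n^{-1/2})$.

### Step 4. Linearizing the abandonment process

We prove that
$$
\Delta_n(t):=\frac1{\sqrt n}\Big(A(t)-\alpha\int_0^tQ\,ds\Big)\quad\text{satisfies}\quad\Delta_n=o_{\mathbb P}(1). \tag{13}
$$

First fix $t\le T$. Let $t_i$ be the time of the $i$th arrival after time $0$. Its *offered wait* $\omega_i$ is the least $u\ge0$ such that fewer than $n$ of its predecessors are present at time $t_i+u$. Clearly $\omega_i\le W(t_i)$. Put $\theta_i=\omega_i\wedge(t-t_i)$ for $i\le E(t)$, and $\theta_i=0$ otherwise.

By time $t$, customer $i$ has waited for a time $\tau_i\wedge\theta_i$, and it has abandoned exactly when $\tau_i\le\theta_i$. Since $\int_0^tQ\,ds$ is the total time waited,
$$
\sqrt n\,\Delta_n(t)=r+\sum_{i\le E(T)}f(\theta_i,\tau_i),\qquad
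f(c,\tau):=1_{\{\tau\le c\}}-\alpha(\tau\wedge c). \tag{14}
$$
Here $r$ is the contribution of the initially waiting customers. By Step 3,
$$
|r|\le A_0+\alpha Q(0)W(0)=o_{\mathbb P}(\sqrt n).
$$

If $\tau$ has distribution $F$, then $f(0,\tau)=0$ almost surely, and as $c\downarrow0$,
$$
\begin{aligned}
\mathbb Ef(c,\tau)&=F(c)-\alpha\int_0^c(1-F(u))\,du=o(c),\\
\mathbb E\big[f(c,\tau)^2\big]&\le F(c)+\alpha^2c^2=O(c).
\end{aligned}\tag{15}
$$

Let $\mathcal G_i$ be generated by the initial state, the arrival process, all services and $\tau_1,\dots,\tau_i$. Under FIFO a customer has no effect on its predecessors. Hence $\theta_i$ is $\mathcal G_{i-1}$-measurable, while $\tau_i$ is independent of $\mathcal G_{i-1}$.

Fix an integer $L$ and put $f_i=f(\theta_i\wedge Ln^{-1/2},\tau_i)$. By (15),
$$
\mathbb E(f_i\mid\mathcal G_{i-1})=o(n^{-1/2}),\qquad \mathbb Ef_i^2=O(n^{-1/2}),
$$
with deterministic bounds that are uniform in $i$. The martingale differences $f_i-\mathbb E(f_i\mid\mathcal G_{i-1})$ are orthogonal, so
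$$
\mathbb E\Big|\sum_{i\le Ln}f_i\Big|\le Ln\cdot o(n^{-1/2})+\big(Ln\cdot O(n^{-1/2})\big)^{1/2}=o(\sqrt n).
$$
This sum equals the sum in (14) on the event
$$
\{E(T)\le Ln,\ \|W\|_T\le Ln^{-1/2}\}.
$$
By (2) and Step 3, the limit inferior in $n$ of the probability of this event tends to $1$ as $L\to\infty$. Hence $\Delta_n(t)\to0$ in probability for each fixed $t$.

For uniformity, note that $t\mapsto\Delta_n(t)+\alpha\|x_n\|_T\,t$ is nondecreasing on $[0,T]$. So for every integer $J\ge1$,
$$
\|\Delta_n\|_T\le\max_{0\le j\le J}|\Delta_n(jT/J)|+\alpha\|x_n\|_T\,T/J .
$$
Letting $n\to\infty$ and then $J\to\infty$ proves (13).

### Step 5. Conclusion

Substitute $a_n=\Delta_n+\alpha\int_0^\cdot x_n^+\,ds$ and (7) into (8). The result is equation (3) for $y_n$, with input $\xi_n-p\Delta_n$ in place of $\xi$. By (11) and (13), this input converges weakly to the continuous process $\xi$. So $y_n\Rightarrow y$ by (T1), and $(x_n,z_n)\Rightarrow(x,z)$ by (7). $\qquad\blacksquare$

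## 4. The overloaded case

With exponential patience, $\Delta_n$ is a local martingale, and Steps 3 and 4 are not needed.

**Theorem 2** ([3, Theorem 4]). *Let $\lambda>\mu$. Suppose that all patience times, including those of the initially waiting customers, are i.i.d. exponential with rate $\alpha>0$ and independent of the other primitives. Put $q=(\lambda-\mu)/\alpha$, redefine $x_n=(X-nq)/\sqrt n$, and assume (2).*

*Let $\Delta$ be a driftless Brownian motion from $0$ with variance $\alpha q$, independent of $(x(0),z(0),\eta,\sigma,m)$. Put $\xi(t)=z(0)+p\,x(0)+p\,\eta(t)+\sigma(\mu t)+m(t)$, and let $y$ solve*
$$
y=\xi-p\Delta+\int_0^\cdot\big[-Ry+(R-\alpha I)p\,\mathbf 1'y\big]\,ds. \tag{16}
$$
*Then $(x_n,z_n)\Rightarrow(x,z)$, where $x=\mathbf 1'y$ and $z=y-px$.*

Multiplying (16) by $\mathbf 1'$ and by $I-p\mathbf 1'$ gives the form used in [3]. It is (4) with $U-\Delta$, $x$ and $0$ in place of $U$, $x^+$ and $x^-$.

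*Proof.* Remove the patience times from $\mathcal F_0$, and let $\mathcal F_t$ record abandonments as they occur. Then $A$ is one more counting process in (T2). Its compensator satisfies
$$
\alpha\int_0^tQ\,ds\le\alpha t\,(Q(0)+E(t))=O_{\mathbb P}(n).
$$
Put
$$
q_n=\frac{Q-nq}{\sqrt n}=\max(x_n,-q\sqrt n),\qquad y_n=z_n+pq_n .
$$
Then $\mathbf 1'y_n=x_n$ and $|q_n|\le|x_n|\le|y_n|$. Define $\xi_n$ and $\Delta_n$ by the formulas in (8) and (13). Since $\lambda=\mu+\alpha q$, equation (6) becomes
$$
y_n=\xi_n-p\Delta_n+\int_0^\cdot\big[-Ry_n+(R-\alpha I)p\,q_n\big]\,ds. \tag{17}
$$

As at the start of Step 2, $\xi_n$ and $\Delta_n$ are $O_{\mathbb P}(1)$. By Gronwall's inequality, so is $y_n$. Hence $Z/n\to\gamma$, $Q/n\to q$ and $A(t)/n\to\alpha qt$ in probability, and (5) gives $B(t)/n\to\mu t$. Now (T2b) and the random-time-change theorem give $(\xi_n,\Delta_n)\Rightarrow(\xi,\Delta)$.

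With probability tending to one, $\|x_n\|_T\le q\sqrt n$, and then $q_n=\mathbf 1'y_n$ on $[0,T]$. On this event and interval, (17) is equation (16) with input $\xi_n-p\Delta_n$. The result follows from (T1). $\qquad\blacksquare$

## 5. Waiting times and phase counts

We return to the critically loaded case and recover Theorems 3 and 2 of [3].

For part (b) below, let each customer not initially in service carry its own i.i.d. service from the outset. Whether a customer is served does not depend on its own service or on later ones. The services listed in order of entry are therefore still i.i.d. and independent of the other primitives, so the model of Section 2 applies. Let $\mathbf Q_k(t)$ be the number of waiting customers whose first phase will be $k$.

**Corollary 3.** *Under the assumptions of Theorem 1:*

- **(a)** $\mu\sqrt n\,W-x_n^+=o_{\mathbb P}(1)$. *Hence* $\sqrt n\,W\Rightarrow x^+/\mu$.
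- **(b)** $\mathbf Q-pQ=o_{\mathbb P}(\sqrt n)$. *Hence* $\big(x_n,\,(Z+\mathbf Q-n\gamma)/\sqrt n,\,z_n\big)\Rightarrow(x,y,z)$.

*Proof.* Let $\varepsilon_n$ be the supremum over $t\le T$ of the sum of the oscillations of $a_n$ and $b_n$ on $[t,t+W(t)]$. The processes $x_n$, $\eta_n$ and $a_n=\Delta_n+\alpha\int_0^\cdot x_n^+\,ds$ have continuous weak limits. So (10) and Step 3 show that $\varepsilon_n\to0$ in probability.

(a) For $t\le T$, inequality (12) gives $\mu\sqrt n\,W(t)\le x_n(t)^++\varepsilon_n$. Conversely, every customer waiting at time $t$ has entered service or abandoned by time $t+W(t)$. Hence
$$
Q(t)\le(A+B)(t+W(t))-(A+B)(t),
$$
which gives $x_n(t)^+\le\mu\sqrt n\,W(t)+\varepsilon_n$.

(b) Number the customers not initially in service in FIFO order, and let $\psi_i\in\{e_1,\dots,e_K\}$ indicate their first phases. These vectors are i.i.d. with mean $p$.

Take $t\le T$ with $Q(t)>0$; otherwise $\mathbf Q(t)=0$ and there is nothing to bound. Let $s$ be the arrival time of the customer at the head of the queue, with $s=0$ for an initial customer. That customer is still waiting, so $t<s+W(s)$.

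Let $\mathcal I_t$ be the interval of indices from that customer to the last one to have arrived by time $t$. It consists of the $Q(t)$ waiting customers and at most $A(t)-A(s)\le\sqrt n\,\varepsilon_n$ customers who have abandoned. Therefore
$$
|\mathbf Q(t)-pQ(t)|\le\Big|\sum_{i\in\mathcal I_t}(\psi_i-p)\Big|+2\sqrt n\,\varepsilon_n .
$$
Uniformly in $t\le T$, the interval $\mathcal I_t$ has length $O_{\mathbb P}(\sqrt n)$, and its right endpoint is at most $Q(0)+E(T)=O_{\mathbb P}(n)$. By Donsker's theorem and the continuity of Brownian paths, the largest increment of the centered random walk over such intervals is $o_{\mathbb P}(\sqrt n)$. This proves the first claim. The second follows because $(Z+pQ-n\gamma)/\sqrt n=y_n$. $\qquad\blacksquare$
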